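\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Mext}{M_{\mathrm{ext}}}

\begin{document}

\title[A Short Proof of Positive Mass Stability]{A Short Proof of Positive Mass Stability Under Ricci Curvature Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kazaras, Khuri, and Lee that asymptotically flat 3-manifolds with nonnegative scalar curvature, Ricci curvature bounded below, and mass tending to zero converge to Euclidean space in the pointed Gromov-Hausdorff sense. Apart from the mass inequality of Bray, Kazaras, Khuri, and Stern, the only tools are volume comparison, Liouville's theorem on the geodesic flow, and the Sobolev inequality in $\R^3$. The proof needs neither uniform asymptotics nor vanishing second homology, allows arbitrary base points, and bounds the Gromov-Hausdorff distance between balls by a multiple of the eighth root of the mass.
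\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

By the positive mass theorem of Schoen-Yau \cite{SY} and Witten \cite{Witten}, Euclidean space is the unique minimizer of the ADM mass among complete asymptotically flat 3-manifolds of nonnegative scalar curvature. The stability problem, posed by Huisken and Ilmanen \cite[Section 9]{HI}, asks in what sense an almost minimizer must resemble Euclidean space.

\begin{definition}\label{def:AF}
Let $b>0$ and $\tau>\frac12$. A smooth connected Riemannian 3-manifold $(M,g)$ is \emph{$(b,\tau)$-asymptotically flat} if its scalar curvature $R_g$ is integrable, and the complement of some compact set carries a chart $\Phi=(x^1,x^2,x^3)$ onto $\{|x|>1\}\subset\R^3$ in which
\[
|\partial^\beta(g_{ij}-\delta_{ij})|\le b|x|^{-\tau-|\beta|}\qquad\text{for }|\beta|\le2 .
\]
It is \emph{asymptotically flat} if this holds for some such $b$ and $\tau$. Its \emph{ADM mass} is
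\[
m(g)=\lim_{\rho\to\infty}\frac1{16\pi}\int_{|x|=\rho}\sum_{i,j}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}{\rho}\,dA .
\]
\end{definition}

Small mass does not by itself give Gromov-Hausdorff closeness, because long thin wells cost almost no mass \cite{LS}. Kazaras, Khuri, and Lee showed that it does so in the presence of a lower bound on Ricci curvature.

\begin{theorem}[{\cite[Theorem 1.2]{KKL}}]\label{t:KKL}
Fix $b,\kappa>0$, $\tau>\frac12$, and $\mathbf p\in\R^3$ with $|\mathbf p|>1$. Let $(M_l,g_l)$ be orientable complete $(b,\tau)$-asymptotically flat 3-manifolds with charts $\Phi_l$, and put $p_l=\Phi_l^{-1}(\mathbf p)$. Suppose that
\[
H_2(M_l,\mathbb Z)=0,\qquad R_{g_l}\ge0,\qquad \Ric(g_l)\ge-2\kappa g_l,\qquad m(g_l)\to0 .
\]
Then $(M_l,g_l,p_l)$ converges to $(\R^3,0)$ in the pointed Gromov-Hausdorff sense.
\end{theorem}

We know of three earlier proofs. The original one starts from the inequality of Bray, Kazaras, Khuri, and Stern \cite{BKKS}, in which the mass controls the Hessians of three asymptotically linear harmonic functions. It obtains a global gradient bound from weighted elliptic estimates and the Cheng-Yau estimate, adapts the almost splitting argument of Cheeger and Colding \cite{CC} to prove an almost Pythagorean identity, and uses gradient flows for surjectivity. Dong \cite{Dong} removed the hypothesis on $H_2$. His proof passes to a Ricci limit space, and relies on the theorems that this space is a topological manifold and that its geodesics do not branch. Bryden and Xie \cite{BX} treat spin manifolds of every dimension by means of $\mathrm{RCD}$ limit spaces. All three assume uniform asymptotics. Without any Ricci bound or uniform asymptotics, Dong and Song \cite{DS} proved convergence of the induced length metric after removing regions of small boundary area. Wang and Zhang \cite{WZ} extended that result to all dimensions.

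Our purpose is to prove Theorem \ref{t:KKL} without uniform elliptic estimates, splitting arguments, or limit spaces. The proof gives the following stronger statement.

\begin{theorem}\label{t:main}
For all $r,\kappa>0$ there is $c=c(r,\kappa)>0$ with the following property. Let $(M,g)$ be an orientable complete asymptotically flat 3-manifold with $R_g\ge0$ and $\Ric(g)\ge-2\kappa g$, let $p\in M$, and let $0<\eps\le\frac14$. If $m(g)\le c\,\eps^8$, then there is a map $F:M\to\R^3$ with $F(p)=0$ whose image meets every open ball of radius $\eps$, and such that
\begin{equation}\label{e:main}
\big|\,|F(x)-F(y)|-d(x,y)\big|\le(r+6)\eps
\end{equation}
whenever $d(x,y)\le r$ or $|F(x)-F(y)|\le r$.
\end{theorem}

There are two ingredients. The first uses only scalar curvature: the three harmonic functions identify $M$ with $\R^3$, almost isometrically, away from a set of small capacity on each side. The delicate point here is injectivity. We obtain it by keeping, in each fiber, only the point where the differential is closest to an isometry. The margin by which this point beats its competitors is then a cutoff function of small Dirichlet energy. The second ingredient uses only Ricci curvature: few minimizing geodesics meet a set of small capacity. Applied in $M$, this bounds Euclidean distances by distances in $M$. Applied in $\R^3$, it gives the opposite bound.

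Several of these ideas have earlier sources. Dong \cite{Dong} introduced the region where the harmonic gradients are almost orthonormal, and used volume comparison to move geodesics off its boundary. Dong and Song \cite{DS} proved the energy estimate \eqref{e:phi} on this region without uniform asymptotics. By a capacity and symmetrization argument they then found a subregion of small boundary area on which the harmonic map is injective. Proposition \ref{p:chart} is our replacement for that step. Coordinates defined off a set of small capacity also occur, for a different problem, in work of Zhang and Zhao \cite{ZZ}. Averaging over the geodesic flow is a device of Colding \cite{Colding}, and Lemma \ref{l:shadow} is a relative of the segment inequality \cite{CC}. To our knowledge, the new elements are the choice of the best point in each fiber and the symmetric use of the resulting cutoff function in $M$ and in $\R^3$.

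Section \ref{sec2} states the results that we quote. The two ingredients are established in Sections \ref{sec3} and \ref{sec4}, and Section \ref{sec5} combines them to prove both theorems.

\section{Background}\label{sec2}

The letter $C$ denotes absolute constants, $|E|$ is the volume of a set $E$, and all balls are open. For a locally Lipschitz function $f$ we set $|\nabla f|(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$. This Borel function is the norm of the gradient almost everywhere, and it bounds the derivative of $f$ along every unit speed curve.

Let $v(t)\ge\frac{4\pi}3t^3$ be the volume of a ball of radius $t$ in the hyperbolic 3-space of curvature $-\kappa$. Each unit tangent sphere is given its rotation invariant probability measure $d\theta$. The next two theorems are classical; see for example \cite{Chavel}.

\begin{theorem}[Bishop-Gromov volume comparison]\label{t:BG}
Let $(X,g)$ be a complete Riemannian 3-manifold with $\Ric(g)\ge-2\kappa g$, and let $x\in X$.
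\begin{enumerate}
\item[(a)] If $\Theta$ is a closed set of unit vectors at $x$, then the minimizing geodesics of length less than $L$ with initial velocity in $\Theta$ cover a set of volume at most $v(L)\int_\Theta d\theta$.
\item[(b)] The ratio $|B_t(x)|/v(t)$ is nonincreasing in $t$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Liouville]\label{t:Liouville}
The geodesic flow of a complete Riemannian manifold $X$ preserves the measure $d\theta\,dV$ on the unit tangent bundle. In particular, for every Borel function $f\ge0$ on $X$ and every $s\in\R$,
\[
\int_X\int f(\exp_x s\theta)\,d\theta\,dV(x)=\int_Xf\,dV .
\]
\end{theorem}

Now let $(M,g)$ be orientable, complete, and asymptotically flat, with $R_g\ge0$. Its \emph{exterior region} $\Mext$ is the part lying outside all compact minimal surfaces \cite[Lemma 4.1]{HI}. It is a manifold with compact, possibly empty, boundary. It consists of a neighborhood of infinity together with a compact set, and its interior is an open subset of $M$. By \cite[Section 3.2]{BKKS} there are harmonic functions $u^1,u^2,u^3\in C^\infty(\Mext)$, with zero normal derivative on $\partial\Mext$, such that
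\begin{equation}\label{e:asym}
u^i-x^i=o(|x|),\qquad \partial(u^i-x^i)=o(1)\qquad\text{as }|x|\to\infty .
\end{equation}
We use \eqref{e:asym} only qualitatively, on one manifold at a time. Write $\uu=(u^1,u^2,u^3)$.

\begin{theorem}[Mass inequality {\cite[Theorem 1.2]{BKKS}}]\label{t:mass}
In this setting, for $i=1,2,3$,
\[
\int_{\Mext}\left(\frac{|\nabla^2u^i|^2}{|\nabla u^i|}+R_g|\nabla u^i|\right)dV\le16\pi\,m(g).
\]
\end{theorem}

\section{A Chart from the Harmonic Functions}\label{sec3}

In this section we restrict $\uu$ to a set on which it is an almost isometric chart, and show that very little of either $M$ or $\R^3$ is left out. Ricci curvature plays no role yet.

\begin{proposition}\label{p:chart}
Let $(M,g)$ be an orientable complete asymptotically flat 3-manifold with $R_g\ge0$, and let $0<\eps\le\frac14$. There are open sets $U\subset M$ and $W\subset\R^3$, and locally Lipschitz functions $\chi_U:M\to[0,1]$ and $\chi_W:\R^3\to[0,1]$ vanishing outside $U$ and $W$ respectively, with the following properties.
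\begin{enumerate}
\item[(i)] The map $\uu:U\to W$ is a diffeomorphism. Both it and its inverse increase lengths of curves by a factor of at most $1+\eps$, and volumes by a factor of at most $2$.
\item[(ii)] We have $\chi_U=\chi_W\circ\uu$ on $U$, and
\[
\mathcal E:=\int_M|\nabla\chi_U|^2\,dV+\int_{\R^3}|\nabla\chi_W|^2\,dz\le C\eps^{-2}m(g).
\]
\item[(iii)] We have $\chi_W(z)\to1$ as $|z|\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $\Mext$ define
\[
Q=\Big(\sum_{i,j}\big(\langle\nabla u^i,\nabla u^j\rangle-\delta^{ij}\big)^2\Big)^{1/2},\qquad
K=\{Q\le\eps\},\qquad \phi=\max\{1-Q/\eps,\,0\}.
\]
On $\partial\Mext$ the three gradients are tangent to the boundary, hence linearly dependent, so $Q\ge1$ there. At infinity, \eqref{e:asym} gives $Q\to0$ and $|\uu|\to\infty$. Thus $K$ is a closed subset of $M$ contained in the interior of $\Mext$, and $\uu|_K$ is proper.

On $K$ the squared singular values of $d\uu$ lie in $[1-\eps,1+\eps]$, so that
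\begin{equation}\label{e:sing}
\|d\uu\|,\ \|(d\uu)^{-1}\|\le1+\eps,\qquad \tfrac12\le|\det d\uu|\le2\qquad\text{on }K .
\end{equation}
In particular $\frac12\le|\nabla u^i|\le2$ on $K$, and therefore $|\nabla Q|^2\le C\sum_i|\nabla^2u^i|^2/|\nabla u^i|$ there. Since $R_g\ge0$, Theorem \ref{t:mass} yields
\begin{equation}\label{e:phi}
\int_K|\nabla\phi|^2\,dV\le C\eps^{-2}m(g).
\end{equation}

For $z\in\R^3$ the fiber $K_z=K\cap\uu^{-1}(z)$ is compact and discrete, hence finite. List the values of $\phi$ at its points in nonincreasing order, with repetitions, and continue the list with zeros. Call the first two entries $\phi_1(z)\ge\phi_2(z)$, and set
\[
\chi_W=\phi_1-\phi_2,\qquad W=\{\chi_W>0\}.
\]
For $z\in W$, the maximum of $\phi$ on $K_z$ is attained at exactly one point $\sigma(z)$. Let $U=\sigma(W)$, and let $\chi_U$ equal $\chi_W\circ\uu$ on $U$ and zero elsewhere.

To describe these objects locally, fix $z_0\in\R^3$. Choose disjoint open neighborhoods $N_1,\dots,N_k$ of the $k\ge0$ points of $K_{z_0}$, on which $\uu$ has smooth inverses $s_1,\dots,s_k$. By properness the set $\uu(K\setminus\bigcup_jN_j)$ is closed, and it does not contain $z_0$. So for all $z$ near $z_0$, the points $s_j(z)$ are defined, are distinct, and include all of $K_z$. As $\phi$ vanishes off $K$, it follows that near $z_0$ the functions $\phi_1$ and $\phi_2$ are the two largest entries of
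\begin{equation}\label{e:list}
(\phi\circ s_1,\ \dots,\ \phi\circ s_k,\ 0,\ 0).
\end{equation}
Hence they are locally Lipschitz, and $W$ is open. If $z_0\in W$, then one entry of \eqref{e:list} is strictly the largest near $z_0$, so $\sigma$ agrees there with a single $s_j$. Thus $\sigma$ is a local diffeomorphism with $\uu\circ\sigma=\mathrm{id}$, and $U\subset K$ is open. Together with \eqref{e:sing}, this proves (i).

If $x\in\overline U\subset K$ and $\uu(x)\in W$, then continuity of $\sigma$ gives $x=\sigma(\uu(x))\in U$. So the locally Lipschitz function $\chi_W\circ\uu$ vanishes on $\partial U$, and consequently $\chi_U$ is locally Lipschitz on $M$. Next, recall that two Lipschitz functions have the same gradient almost everywhere on the set where they agree. Comparing $\phi_a$ with the entries of \eqref{e:list}, we find for $a=1,2$ and almost every $z$ that
\[
|\nabla\phi_a|^2(z)\le(1+\eps)^2\sum_{x\in K_z}|\nabla\phi|^2(x).
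\]
By the area formula, the integral over $\R^3$ of the sum on the right equals $\int_K|\nabla\phi|^2|\det d\uu|\,dV$. Now \eqref{e:sing} and \eqref{e:phi} give the required bound for the energy of $\chi_W$. By (i), the energy of $\chi_U$ is at most four times as large. This proves (ii).

Finally, write $\uu=x+w$ in the asymptotic chart. Let $\zeta:\R^3\to[0,1]$ be a smooth function that equals $0$ for $|x|\le\rho$ and $1$ for $|x|\ge2\rho$, with $|\partial\zeta|\le2/\rho$. For large $\rho$, the map $\zeta w$ is $\frac12$-Lipschitz on $\R^3$ by \eqref{e:asym}, so $x+\zeta w$ is a bijection of $\R^3$ by the contraction principle. This bijection agrees with $\uu$ where $|x|\ge2\rho$, and both maps are bounded on the rest of their domains. Hence for large $|z|$ the fiber $\uu^{-1}(z)$ is a single point, which tends to infinity with $z$. It follows that $\phi_2(z)=0$ and $\phi_1(z)\to1$, which proves (iii).
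\end{proof}

\section{An Estimate Along Geodesics}\label{sec4}

Proposition \ref{p:chart} compares the lengths of curves that stay in $U$ or in $W$. In order to compare distances, we need to know that most minimizing geodesics are such curves.

\begin{definition}
Fix $L>0$, and let $\Omega$ be an open subset of a complete Riemannian manifold $X$. The \emph{shadow} $S_\Omega(x)$ seen from $x\in X$ is the set of $y\in B_L(x)$ such that some minimizing geodesic from $x$ to $y$ is not contained in $\Omega$.
\end{definition}

The pairs $(x,y)$ joined by such a geodesic form a closed set, so $x\mapsto|S_\Omega(x)|$ is measurable. Note also that $B_L(x)\setminus\Omega\subset S_\Omega(x)$.

\begin{lemma}\label{l:shadow}
Let $(X,g)$ be a complete Riemannian 3-manifold with $\Ric(g)\ge-2\kappa g$, and let $\chi$ be a locally Lipschitz function vanishing outside an open set $\Omega\subset X$. Then
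\[
\int_X\chi(x)^2\,|S_\Omega(x)|\,dV(x)\le L^2v(L)\int_X|\nabla\chi|^2\,dV .
\]
\end{lemma}

\begin{proof}
Let $\Theta_x$ be the closed set of unit vectors $\theta$ at $x$ such that $\exp_xs\theta\notin\Omega$ for some $s\in[0,L]$. For $\theta\in\Theta_x$ the function $\chi$ vanishes somewhere on this geodesic, so the Cauchy-Schwarz inequality gives
\[
\chi(x)^2\le L\int_0^L|\nabla\chi|^2(\exp_xs\theta)\,ds .
\]
By Theorem \ref{t:BG}(a) we have $|S_\Omega(x)|\le v(L)\int_{\Theta_x}d\theta$. Therefore
\[
\chi(x)^2\,|S_\Omega(x)|\le L\,v(L)\int_0^L\!\!\int|\nabla\chi|^2(\exp_xs\theta)\,d\theta\,ds .
\]
Integrate over $x$, and apply Theorem \ref{t:Liouville} for each $s$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec5}

Let $(M,g)$, $r$, $\kappa$, and $\eps$ be as in Theorem \ref{t:main}, and take $U$, $W$, $\chi_U$, $\chi_W$ from Proposition \ref{p:chart}. Shadows in $M$ and in $\R^3$ are formed with $L=r+2$. Put
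\[
\eta=\frac{\eps^3}{4v(2)}<\frac{\eps^3}{100},
\]
and consider the points from which both shadows are small:
\[
A=\big\{x\in U:\ \chi_U(x)>\tfrac12,\ \ |S_U(x)|\le\eta,\ \ |S_W(\uu(x))|\le\eta\big\}.
\]
We will show that $A$ and $\uu(A)$ are $\eps$-dense, and that $\uu$ almost preserves distances between points of $A$. The constant $c$ is fixed by the first lemma.

\begin{lemma}\label{l:large}
There is $c=c(r,\kappa)>0$ such that if $m(g)\le c\,\eps^8$, then $|\R^3\setminus\uu(A)|\le\eta$ and $|U\setminus A|\le2\eta$.
\end{lemma}

\begin{proof}
The set $\R^3\setminus\uu(A)$ is the union of
\[
\{\chi_W\le\tfrac12\},\qquad\{\chi_W>\tfrac12,\ |S_W|>\eta\},\qquad\uu\big(\{\chi_U>\tfrac12,\ |S_U|>\eta\}\big).
\]
The function $f=\max\{\frac34-\chi_W,0\}$ is at least $\frac14$ on the first set, and has compact support by Proposition \ref{p:chart}(iii). The Euclidean Sobolev inequality $\|f\|_{L^6}\le C\|\nabla f\|_{L^2}$ thus bounds the volume of this set by $C\mathcal E^3$. The other two sets are controlled by Lemma \ref{l:shadow}, applied in $\R^3$ and in $M$, and Chebyshev's inequality. As $\uu$ at most doubles volumes, we obtain
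\[
|\R^3\setminus\uu(A)|\le C\mathcal E^3+8L^2v(L)\,\mathcal E/\eta .
\]
By Proposition \ref{p:chart}(ii), $\mathcal E\le Cc\,\eps^6=16Cc\,v(2)^2\eta^2$. So the right side is at most $\eta$ once $c$ is small in terms of $r$ and $\kappa$. It follows that $|U\setminus A|\le2|W\setminus\uu(A)|\le2\eta$.
\end{proof}

From now on we assume that $m(g)\le c\,\eps^8$. The next lemma rules out wells.

\begin{lemma}\label{l:dense}
Every ball of radius $\eps$ in $M$ has volume greater than $3\eta$ and meets $A$. Every ball of radius $\eps$ in $\R^3$ has volume greater than $3\eta$ and meets $\uu(A)$.
\end{lemma}

\begin{proof}
The second assertion follows from Lemma \ref{l:large}, since $\frac{4\pi}3\eps^3>3\eta$. In particular $A$ is not empty.

Suppose that $y\in M$ and that $d(x,y)<1$ for some $x\in A$. If $|z-\uu(x)|<\frac12$ and $z\notin S_W(\uu(x))$, then the segment from $\uu(x)$ to $z$ lies in $W$, and its preimage in $U$ is a curve of length less than $1$ starting at $x$. Hence $|B_1(x)|\ge\frac12(\frac\pi6-\eta)>\frac14$. Since $B_1(x)\subset B_2(y)$, Theorem \ref{t:BG}(b) gives
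\[
|B_\eps(y)|\ge\frac{v(\eps)}{4v(2)}\ge\frac{4\pi}3\,\eta>3\eta .
\]
On the other hand $B_\eps(y)\subset B_L(x)$, so $B_\eps(y)\setminus A$ is contained in $S_U(x)\cup(U\setminus A)$, which has volume at most $3\eta$. Therefore $B_\eps(y)$ meets $A$.

This proves the first assertion for all centers $y$ with $d(y,A)<1$. It also shows that the continuous function $d(\cdot,A)$ takes no value in $[\eps,1)$. Since $M$ is connected, $d(y,A)<\eps$ for every $y\in M$, and so the assertion holds for all centers.
\end{proof}

\begin{lemma}\label{l:dist}
Let $x,y\in A$, and write $a=d(x,y)$ and $a'=|\uu(x)-\uu(y)|$. If $\min\{a,a'\}\le r+1$, then $|a-a'|\le(r+4)\eps$.
\end{lemma}

\begin{proof}
Suppose first that $a\le a'$, so that $a\le r+1$ and $B_\eps(y)\subset B_L(x)\cap B_L(y)$. By Lemma \ref{l:dense} the ball $B_\eps(y)$ has volume greater than $2\eta$, so it contains a point $q$ outside $S_U(x)\cup S_U(y)$. Minimizing geodesics from $x$ to $q$ and from $q$ to $y$ then form a curve in $U$ of length at most $a+2\eps$. Its image under $\uu$ joins $\uu(x)$ to $\uu(y)$, and so
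\[
a'\le(1+\eps)(a+2\eps)\le a+(r+4)\eps .
\]
If instead $a'\le a$, the same argument in $\R^3$ produces a curve in $W$ from $\uu(x)$ to $\uu(y)$ of length at most $a'+2\eps$. Its preimage in $U$ joins $x$ to $y$, and so $a\le a'+(r+4)\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Using Lemma \ref{l:dense}, choose for each $x\in M$ a point $x^*\in A\cap B_\eps(x)$, with $x^*=x$ when $x\in A$. Define $F(x)=\uu(x^*)-\uu(p^*)$. Then $F(p)=0$. The image of $F$ is a translate of $\uu(A)$, so it meets every ball of radius $\eps$. Since $|d(x,y)-d(x^*,y^*)|<2\eps<1$, inequality \eqref{e:main} follows from Lemma \ref{l:dist} applied to $x^*$ and $y^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:KKL}]
Given $\varrho>\delta>0$, put $r=2\varrho$ and choose $\eps\in(0,\frac14]$ with $(r+7)\eps<\delta$. For all large $l$, Theorem \ref{t:main} provides a map $F_l:M_l\to\R^3$ with $F_l(p_l)=0$ that changes distances in $B_\varrho(p_l)$ by less than $\delta$. If $|z|<\varrho-\delta$, pick $x\in M_l$ with $|F_l(x)-z|<\eps$. Then $|F_l(x)|\le r$, so \eqref{e:main} gives $d(p_l,x)\le|z|+(r+7)\eps<\varrho$. Hence the $\delta$-neighborhood of $F_l(B_\varrho(p_l))$ contains the Euclidean ball of radius $\varrho-\delta$ about the origin. The existence of such maps for all $\varrho$ and $\delta$ is the definition of pointed Gromov-Hausdorff convergence \cite[Definition 8.1.1]{BBI}.
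\end{proof}

\begin{remark}
Taking $\eps$ proportional to $m(g)^{1/8}$ in the last proof gives a rate. If $(M,g)$ is as in Theorem \ref{t:main}, then every ball of radius $\varrho$ in $M$, with the restricted distance, is within Gromov-Hausdorff distance $C(\varrho,\kappa)\,m(g)^{1/8}$ of a Euclidean ball of radius $\varrho$. We do not claim that the exponent is sharp.
\end{remark}

\begin{remark}
The mass inequality was used only to obtain \eqref{e:phi}, for which it is enough that the Hessians $\nabla^2u^i$ be small in $L^2$. In \cite[Section 7]{KKL}, Theorem \ref{t:KKL} is extended to a weaker lower bound on scalar curvature by showing that the Hessians remain small. We have not reproved that estimate, but once it is known the argument above applies in that setting as well.
\end{remark}

\end{document}
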